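\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title[The relative Howe-Moore property]{The relative Howe-Moore property over arbitrary local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs $(G,N)$ with the relative Howe-Moore property, where $N$ is a closed normal subgroup of a locally compact group $G$, assuming only that some continuous linear representation of $G$ over a local field is non-trivial on $N$. This was known for closed subgroups of $\GL_n(\R)$ and $\GL_n(\Q_p)$. In positive characteristic, the irreducibility condition that suffices in characteristic zero remains sufficient except for groups of scalars acting on a line, where we show that it can fail. We also characterize all such pairs with $G$ or $N$ connected.
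\end{abstract}

\maketitle

\section{Introduction}

A unitary representation of a locally compact group is called $C_0$ if its coefficients vanish at infinity, and the group has the {\it Howe-Moore property} if non-zero fixed vectors are the only obstruction to being $C_0$. Let us say that a topological group is {\it of simple type} if it is isomorphic to $\mathcal S(k)/Z$, where $k$ is a local field, $\mathcal S$ is a simply connected, absolutely almost simple, isotropic $k$-group, and $Z$ is a central subgroup. Howe and Moore \cite{HM} proved that groups of simple type have their property. It is also known for certain groups acting on trees \cite{LM,Cio} and, by recent work of Caprace and Thom \cite{CT}, for certain complete Kac-Moody groups.

Cluckers, Cornulier, Louvet, Tessera and Valette \cite{CCLTV} introduced a relative version. In this paper, a {\it pair} $(G,N)$ consists of a locally compact group $G$ and a non-compact closed normal subgroup $N$. It has the {\it relative Howe-Moore property} if every unitary representation of $G$ without non-zero $N$-fixed vectors is $C_0$ on $N$. Their main result \cite[Theorem 1.4]{CCLTV} concerns closed subgroups $G$ of $\GL_n(\K)$, for $\K=\R$ or $\Q_p$. It says that $(G,N)$ has this property exactly when $N$ is either of simple type, or a $\K$-vector space on which all open subgroups of $G$ act irreducibly and non-trivially. The proof uses characteristic zero in both directions, through Lie algebras and through estimates on oscillatory integrals.

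We extend this theorem to all local fields, and we allow the linear representation to have a kernel and a non-closed image. Irreducibility takes the following form.

\begin{Def}
A pair $(G,N)$ is {\it minimal} if, whenever $U$ is an open subgroup of $G$ containing $N$, the only non-compact closed subgroup of $N$ which is normal in $U$ is $N$ itself.
\end{Def}

\begin{Thm}\label{main}
Let $(G,N)$ be a pair, let $\K$ be a local field of any characteristic, and let $\rho:G\to\GL_n(\K)$ be a continuous homomorphism which is non-trivial on $N$. Set $V=N/(N\cap\ker\rho)$, and let $\Gamma$ be the quotient of $G$ by the kernel of its action on $V$, with the quotient topology. Then $(G,N)$ has the relative Howe-Moore property if and only if it is minimal and we are in one of the following cases.
\begin{itemize}
\item[(1)] $V$ is of simple type.
\item[(2)] $V\simeq\R^d$ or $V\simeq\Q_p^d$, and $\Gamma$ is not discrete.
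\item[(3)] $V\simeq k^d$ for a local field $k$ of positive characteristic, some open subgroup of $\Gamma$ acts $k$-linearly, and no open subgroup of $\Gamma$ is abelian.
\item[(4)] $V\simeq k$ for a local field $k$ of positive characteristic, some compact open subgroup $\Lambda$ of $\Gamma$ acts by scalars, and the Haar measure of $\Lambda$, viewed as a measure on the additive group $k$, has a Fourier transform vanishing at infinity.
\end{itemize}
\end{Thm}

If $\rho$ is injective then $V=N$, and Cases (1) and (2) are those of \cite{CCLTV}. In Cases (3) and (4) the group $\Gamma$ need not be analytic over any field. The last condition in (4) is not algebraic, and one might expect it to follow from minimality, as it does in characteristic zero. This is false; nor does the condition force $\Lambda$ to be large.

\begin{Prop}\label{counter}
Let $k=\F_p(\!(t)\!)$. There are closed subgroups $\Lambda\subset\Lambda'$ of $1+t\F_p[[t]]$, both of Hausdorff dimension zero, such that the pairs $(\Lambda\ltimes k,k)$ and $(\Lambda'\ltimes k,k)$ are minimal, and the relative Howe-Moore property fails for the first and holds for the second.
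\end{Prop}

Theorem \ref{main} says nothing when all linear representations of $G$ are trivial on $N$. In particular it does not decide whether an infinite discrete group can have the Howe-Moore property. In the connected case, however, no representation needs to be given.

\begin{Cor}\label{connected}
Let $(G,N)$ be a pair such that $G$ is connected, or the identity component $N_0$ is non-compact. It has the relative Howe-Moore property if and only if it is minimal, $N$ is connected, and the quotient of $N$ by its largest compact normal subgroup is either a centre-free simple Lie group, or a vector group on which $G_0$ acts non-trivially.
\end{Cor}

To prove sufficiency in Theorem \ref{main}, we replace oscillatory integrals by a weak limit argument of Mautner type (compare \cite{HM,BG}). It is applied along curves which we extract from Pink's theorem on compact linear groups \cite{Pink}. For necessity in characteristic zero we rely on \cite{CCLTV}. In positive characteristic we use Posner's theorem on prime rings and a structure theorem of Caprace and Stulemeijer \cite{CS}. Earlier decay results for non-semisimple real groups can be found in \cite{BaTa,HM,May}.

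\medskip

Section \ref{sec:2} collects necessary conditions and deals with compact kernels. Section \ref{sec:3} proves the decay of coefficients on vector groups, as well as Proposition \ref{counter}. Section \ref{sec:4} determines the structure of $N$ for linear groups in positive characteristic, and Section \ref{sec:5} completes the proofs of Theorem \ref{main} and Corollary \ref{connected}.

\section{Permanence properties}\label{sec:2}

The main result of this section is Proposition \ref{compactext}, which allows us to divide by a compact normal subgroup. Characters are continuous homomorphisms to the circle group $\T$.

\subsection{Open subgroups and homomorphisms}

If $U$ is an open subgroup of $G$ containing $N$, then $(G,N)$ has the relative Howe-Moore property if and only if $(U,N)$ has it \cite[Proposition 2.6]{CCLTV}. We use this without further mention. The next lemma is a variant of \cite[Propositions 2.7, 3.1 and 3.2]{CCLTV}.

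\begin{Lem}\label{nec}
Let $(G,N)$ be a pair with the relative Howe-Moore property.
\begin{itemize}
\item[(a)] A continuous homomorphism $f$ from $G$ to a locally compact group $H$ is either trivial or proper on $N$. In the second case, $(\overline{f(G)},f(N))$ is a pair with the relative Howe-Moore property.
\item[(b)] The pair $(G,N)$ is minimal.
\item[(c)] If $U$ is an open subgroup of $G$, then $N\subset U$ or $N\cap U$ is compact.
\item[(d)] No non-trivial character of $N$ has an open stabilizer in $G$. If an open subgroup $U$ of $G$ acts continuously on a compact abelian group $M$, then every continuous $U$-equivariant homomorphism $N\to M$ is trivial.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Let $G$ act on $L^2(H)$ through $f$. Suppose that $f(N)$ is non-trivial and relatively compact. The orthogonal complement of the $N$-fixed vectors is then non-zero and $G$-invariant, and contains a finite-dimensional representation of $N$. Such a representation is not $C_0$, as its determinant has modulus one. This is a contradiction. If $f(N)$ is not relatively compact, there are no non-zero $N$-fixed vectors, so the coefficients vanish at infinity on $N$. On any given compact subset of $H$, some coefficient of $L^2(H)$ is bounded below by $1$; hence $f|_N$ is proper. The last assertion follows by composing representations with $f$.

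(b) If $M\subsetneq N$ is closed and normal in $U$, apply (a) to $U\to U/M$.

(c) If $UN/U$ is finite, $N$ acts trivially on it by (a). Otherwise $\ell^2(UN/U)$ has no non-zero $N$-fixed vector, and the indicator function of $U$ is one of its coefficients.

(d) If the stabilizer $U$ of $\chi$ is open, the restriction to $N$ of $\textnormal{Ind}_N^U\chi$ is a multiple of $\chi$. It is not $C_0$, so $\chi=1$. The second assertion follows, because the characters of $M$ separate points and have open stabilizers.
\end{proof}

\subsection{Compact extensions}

The passage to $\pi\otimes\overline\pi$ in the following proof is a classical device; see \cite{CT} for a recent use.

\begin{Prop}\label{compactext}
Let $(G,N)$ be a pair and let $W\subset N$ be a compact normal subgroup of $G$. Then $(G,N)$ has the relative Howe-Moore property if and only if it is minimal and $(G/W,N/W)$ has the relative Howe-Moore property.
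\end{Prop}

\begin{proof}
The conditions are necessary by Lemma \ref{nec}. Assume that they hold, and let $\pi$ be a representation of $G$ without non-zero $N$-fixed vectors.

\medskip
{\bf Claim:} Let $L$ be $W$ or $N$, and let $\mathcal K\neq 0$ be the isotypic component in $\pi|_L$ of a finite-dimensional irreducible representation. Then the stabilizer $U$ of $\mathcal K$ in $G$ is open. If $N\subset U$, then $L$ acts on $\mathcal K$ by scalars.
\medskip

Indeed, $\pi(g)\mathcal K$ is either equal or orthogonal to $\mathcal K$, and by continuity it is not orthogonal for $g$ near $1$. Suppose that $N\subset U$. The span $A$ of $\pi(L)|_{\mathcal K}$ is a full matrix algebra, and conjugation gives a continuous homomorphism $\alpha$ from $U$ to the compact group of $*$-automorphisms of $A$. By Lemma \ref{nec}(a), the induced map $U/W\to\overline{\alpha(U)}/\alpha(W)$ is trivial on $N/W$. Thus $N=W(N\cap\ker\alpha)$. So $N\cap\ker\alpha$ is non-compact, and equals $N$ by minimality. Hence $A$ is commutative, which proves the claim.

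The vectors $\xi$ for which $n\mapsto\langle\pi(n)\xi,\xi\rangle$ is in $C_0(N)$ are those for which $\pi(n)\xi$ tends weakly to $0$. They form a closed subspace, so it is enough to consider $\xi$ in an isotypic component $\mathcal K$ of $\pi|_W$. Let $U$ be its stabilizer. The coefficient of $\xi$ vanishes outside $U$, so we are done if $N\cap U$ is compact. Otherwise $N\subset U$, by Lemma \ref{nec}(c) applied in $G/W$. Let $\pi_1$ be the representation of $U$ on $\mathcal K$. By the claim, $\pi_1\otimes\overline{\pi_1}$ factors through $U/W$. If it has no non-zero $N$-fixed vector, then $|\langle\pi(n)\xi,\xi\rangle|^2$ tends to $0$, as required.

If it has one, a non-zero Hilbert-Schmidt operator commutes with $\pi_1(N)$, so $\pi|_N$ contains a finite-dimensional irreducible representation $\chi$. By the claim for $L=N$, this is a character with open stabilizer. By Lemma \ref{nec}(d), the induced homomorphism $N/W\to\T/\chi(W)$ is trivial. Thus $N=W\ker\chi$, and $\chi=1$ by minimality. This contradicts the assumption on $\pi$.
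\end{proof}

\begin{Ex}
The subgroup $W$ need not be central in $N$. Let $S$ be of simple type over a non-archimedean field, $X$ its quotient by a compact open subgroup, $W=(\Z/2\Z)^X$, and $G=N=S\ltimes W$. A non-compact closed normal subgroup of $G$ maps onto $S$, so it contains $[S,W]$. This subgroup is dense in $W$, because $S$ fixes no non-trivial character of $W$. So $(G,G)$ is minimal and $G$ has the Howe-Moore property.
\end{Ex}

\section{Normal vector subgroups}\label{sec:3}

This section establishes the relative Howe-Moore property in Cases (2), (3) and (4). Throughout, $(G,V)$ is a pair in which $V$ is a finite-dimensional vector space over a local field $k$, and $G$ acts $k$-linearly on $V$. We denote by $\Gamma$ the quotient of $G$ by the kernel of this action. When $\Gamma$ is compact, we identify it with its image in $\GL(V)$. We fix a non-trivial character $\psi$ of $k$.

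\subsection{Weak limits and eigenvectors}

\begin{Lem}\label{mautner}
Let $\pi$ be a unitary representation of $G$, let $\xi$ be a vector, $(v_j)$ a sequence in $V$, and $\eta$ a weak cluster point of $(\pi(v_j)\xi)$. If $\gamma_j\to1$ in $\Gamma$ and $\gamma_jv_j-v_j\to w$, then $\pi(w)\eta=\eta$.
\end{Lem}

\begin{proof}
Fix a vector $\zeta$. As $G\to\Gamma$ is open, there are lifts $g_j$ of $\gamma_j$ with $\pi(g_j^{-1})\xi\to\xi$ and $\pi(g_j^{-1})\zeta\to\zeta$. Setting $w_j=\gamma_jv_j-v_j$, we have
$$\langle\pi(v_j)\xi,\pi(-w_j)\zeta\rangle=\langle\pi(v_j)\pi(g_j^{-1})\xi,\pi(g_j^{-1})\zeta\rangle.$$
Hence $\langle\pi(v_j)\xi,\pi(-w)\zeta-\zeta\rangle\to0$, and so $\langle\pi(w)\eta-\eta,\zeta\rangle=0$.
\end{proof}

The next lemma adapts the extremal subspace argument which Furstenberg used for measures on projective spaces.

\begin{Lem}\label{noeigen}
Assume that $(G,V)$ is minimal and $\Gamma$ is not discrete. Let $\mathcal V$ be a finite-dimensional vector space over some field, with a linear action of $G$, and let $\Sigma:\mathcal V\to V$ be an additive $G$-equivariant map. Let $F$ be a subspace of $\mathcal V$ such that $\Sigma(F)$ is unbounded. If $\pi$ is a unitary representation of $G$ without non-zero $V$-fixed vectors, then $\pi(\Sigma(F))$ has no common eigenvector.
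\end{Lem}

\begin{proof}
Take a counterexample $F$ of maximal dimension. Let $\chi:F\to\T$ be a homomorphism whose eigenspace is non-zero, and let $P(F,\chi)$ be the projection on this eigenspace. All such projections lie in the commutative von Neumann algebra generated by $\pi(V)$, and $\pi(g)P(F,\chi)\pi(g)^{-1}=P(gF,g\chi)$. For $g$ near $1$, the product $P(F,\chi)P(gF,g\chi)$ is therefore a non-zero projection. Its range consists of common eigenvectors of $\pi(\Sigma(F+gF))$. By maximality $gF=F$, and then $g\chi=\chi$.

So the stabilizer $U$ of $(F,\chi)$ is open. The closure of $\Sigma(F)$ is non-compact and normal in $UV$, hence equal to $V$. Our eigenspace is thus an eigenspace of $V$, for a non-trivial character fixed by $U$. This character is $\psi\circ f$ for a unique linear form $f\neq 0$, which is $U$-invariant. By minimality $\ker f=0$, so $U$ acts trivially on $V$. Then $\Gamma$ is discrete, a contradiction.
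\end{proof}

\subsection{Twisted curves}

In positive characteristic we need a substitute for one-parameter subgroups. It has to exist in groups such as $\{g\otimes\sigma(g):g\in\SL_2(\F_p[[t]])\}$, where $\sigma$ is an arbitrary automorphism of $\F_p(\!(t)\!)$. This leads to the following definition.

\begin{Def}
Suppose that $k$ has positive characteristic. Let $k'$ be a finite extension of $k$ and $V'=V\otimes_kk'$. Let $E$ be a local field with continuous field embeddings $\sigma_1,\dots,\sigma_l:E\to k'$, and let $\mm$ be the maximal ideal of its valuation ring. A {\it twisted curve} is a non-constant map $c:\mm\to\GL(V)\subset\GL(V')$ of the form
$$c(s)=1+\sum_{\alpha\in\mathbf N^l\smallsetminus\{0\}}\sigma_1(s)^{\alpha_1}\cdots\sigma_l(s)^{\alpha_l}A_\alpha,$$
where $(A_\alpha)$ is a bounded family in $\End_{k'}(V')$.
\end{Def}

\begin{Thm}\label{decay}
A minimal pair $(G,V)$ has the relative Howe-Moore property in each of the following cases:
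\begin{itemize}
\item[(i)] $k$ is $\R$ or $\Q_p$, and $\Gamma$ is not discrete;
\item[(ii)] $k$ has positive characteristic, and $\Gamma$ is compact and contains a twisted curve.
\end{itemize}
\end{Thm}

\begin{proof}
In Case (ii) also, $\Gamma$ is not discrete. This follows from minimality, since $V$ has closed subgroups of index $p=\textnormal{char}(k)$.

Suppose that $\pi$ has no non-zero $V$-fixed vector and is not $C_0$ on $V$. There are a vector $\xi$ and a sequence $v_j\to\infty$ in $V$ with $|\langle\pi(v_j)\xi,\xi\rangle|\ge\eps>0$. All weak cluster points of $(\pi(v_j)\xi)$ are then non-zero. Passing to a subsequence, we find scalars $\lambda_j\to0$ such that $\lambda_jv_j\to u\neq0$.

\medskip
(i) If $k=\R$, then $\Gamma$ is a Lie group, as it is locally compact and injects continuously into $\GL(V)$. If $k=\Q_p$, then $\Gamma$ is totally disconnected, so we may assume that it is compact, hence a $p$-adic Lie subgroup of $\GL(V)$. In both cases its Lie algebra $\mathfrak g\subset\End(V)$ is non-zero. The common kernel of $\mathfrak g$ is a proper invariant subspace, hence zero. Choose $X\in\mathfrak g$ with $Xu\ne0$. For every $x\in k$,
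$$\exp(x\lambda_jX)v_j-v_j\longrightarrow xXu.$$
By Lemma \ref{mautner}, the line $kXu$ fixes a non-zero vector. This contradicts Lemma \ref{noeigen} with $\mathcal V=V$.

\medskip
(ii) Let $c$ be a twisted curve in $\Gamma$. The vectors fixed by all $\gamma c(s)\gamma^{-1}$, for $\gamma\in\Gamma$ and $s\in\mm$, form a proper invariant subspace, which is zero. After conjugating $c$, we may thus assume that $c(s)u\neq u$ for some $s$. We proceed in three steps.

\medskip
{\it First step: rescaling.} Let $t$ be a uniformizer of $E$ and $\nu$ the valuation with $\nu(t)=1$. Let $r<1$ be the absolute value of a uniformizer of $k'$, and fix an ultrametric norm on $V'$. Let $\Theta$ be the set of distinct functions $\theta=\sigma_1^{\alpha_1}\cdots\sigma_l^{\alpha_l}$ on $E$, for $\alpha\neq0$. They are multiplicative, and $|\theta(x)|=r^{e(\theta)\nu(x)}$ for an integer $e(\theta)\ge\alpha_1+\dots+\alpha_l$. So each set $\Theta_d=\{\theta:e(\theta)\le d\}$ is finite. Regrouping terms, we write
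$$c(s)=1+\sum_{\theta\in\Theta}\theta(s)B_\theta$$
with $(B_\theta)$ bounded. The module generated by the $B_\theta$ over the valuation ring of $k'$ is finitely generated. Hence there is $d$ such that, for all $\theta\in\Theta$ and $v\in V$,
$$\|B_\theta v\|\le M(v):=\max_{\theta'\in\Theta_d}\|B_{\theta'}v\|.$$
We have $M(u)>0$, so $M(v_j)\to\infty$. Let $n_j$ be the least integer $n\geq 0$ with $\max_{\theta\in\Theta_d}\|\theta(t^n)B_\theta v_j\|\le1$. Then $r^{n_jd}M(v_j)\le1$, so $n_j\to\infty$. For $n=n_j\ge1$, the maximum is greater than $r^d$. After a further extraction, $\theta(t^{n_j})B_\theta v_j$ therefore converges to some $w_\theta\in V'$ for each $\theta\in\Theta_d$, and the $w_\theta$ are not all zero.

Fix $x\in E^*$. As soon as $n_j+\nu(x)\ge1$, we have for all $\theta\notin\Theta_d$
$$\|\theta(t^{n_j}x)B_\theta v_j\|\le r^{(n_j+\nu(x))(d+1)}M(v_j)\le r^{n_j+(d+1)\nu(x)}.$$
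It follows that, for every $x\in E$,
$$c(t^{n_j}x)v_j-v_j\longrightarrow Q_0(x):=\sum_{\theta\in\Theta_d}\theta(x)w_\theta.$$
Let $\eta$ be a weak cluster point of $\pi(v_j)\xi$ along our subsequence, and let $L$ be its stabilizer in $V$. By Lemma \ref{mautner}, $Q_0(E)\subset L$. By linear independence of distinct homomorphisms $E^*\to k'^*$, the function $Q_0$ is not zero.

\medskip
{\it Second step: reduction to an additive map.} Consider the non-zero functions $E\to L$ given by a polynomial in $\sigma_1(x),\dots,\sigma_l(x)$, with coefficients in $V'$ and no constant term. One of them is $Q_0$. Choose one, $Q$, given by a polynomial of least degree. For $y\in E$, the function $x\mapsto Q(x+y)-Q(x)-Q(y)$ takes values in $L$ and is given by such a polynomial of smaller degree. So it vanishes, and $Q$ is additive.

Write $Q(x)=\sum_{i=1}^q\tau_i(x)z_i$, with distinct $\tau_i\in\Theta$ and non-zero $z_i\in V'$. By linear independence again, there are $y_1,\dots,y_q\in E^*$ such that the matrix $(\tau_i(y_h))$ is invertible. Each function $x\mapsto\tau_i(x)z_i$ is then a $k'$-linear combination of the functions $x\mapsto Q(y_hx)$. This shows that $Q$ is unbounded, and that each $\tau_i$ is additive. So $\tau_i$ is a continuous field embedding, and $k'$ has finite degree over $\tau_i(E)$.

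\medskip
{\it Third step: conclusion.} Let $\mathcal V=(V')^q$, with $E$ acting through $\tau_i$ on the $i$-th factor. This is a finite-dimensional $E$-vector space, on which the diagonal action of $G$ is linear. Choose a $k$-linear map $\ell:k'\to k$ with $\ell(1)=1$, and define $\Sigma:\mathcal V\to V$ by
$$\Sigma(a_1,\dots,a_q)=(\textnormal{id}_V\otimes\ell)(a_1+\dots+a_q).$$
This map is additive and equivariant. If $F$ is the $E$-line spanned by $(z_1,\dots,z_q)$, then $\Sigma(F)=Q(E)$ is unbounded and fixes $\eta$. This contradicts Lemma \ref{noeigen}.
\end{proof}

\begin{Ex}
Let $H$ be a Lie group over a local field $k$ of positive characteristic, with an analytic representation on $V=k^d$, $d\geq 1$. If $(H\ltimes V,V)$ is minimal, the representation is not locally constant. Its restriction to a suitable line in a small chart is then a twisted curve, with $E=k'=k$ and $\sigma_1=\textnormal{id}$. So for analytic actions, minimality is equivalent to the relative Howe-Moore property, also when $d=1$.
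\end{Ex}

To find curves without assuming analyticity, we use the following part of \cite[Main Theorem 0.2]{Pink}. Recall that the commutator map of an adjoint semisimple group $\mathcal A$ has a canonical lift $\mathcal A\times\mathcal A\to\widetilde{\mathcal A}$ to the simply connected cover.

\begin{Thm}[Pink]\label{pink}
Let $F$ be a finite product of non-archimedean local fields, and $\mathcal A$ a group over $F$ whose fibres are absolutely simple and adjoint. Let $\Delta\subset\mathcal A(F)$ be a compact subgroup with Zariski dense image in each fibre, and let $\Delta'\subset\widetilde{\mathcal A}(F)$ be the closed subgroup generated by the lifted commutators of $\Delta$. Then there are a closed subring $D\subset F$, which is a product of local fields and over which $F$ is finite, a group $\mathcal H$ over $D$ with simply connected absolutely almost simple fibres, and an isogeny $\varphi:\mathcal H\times_DF\to\widetilde{\mathcal A}$, such that $\Delta'$ is the image under $\varphi$ of an open subgroup of $\mathcal H(D)$.
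\end{Thm}

\begin{Prop}\label{curves}
Suppose that $k$ has positive characteristic. Let $\Gamma\subset\GL(V)$ be a compact irreducible subgroup with no abelian open subgroup, and let $k_1$ be the centre of the $k$-algebra spanned by $\Gamma$. Then $k_1$ is a finite extension of $k$, and $\Gamma$ contains a twisted curve for the $k_1$-vector space $V$.
\end{Prop}

\begin{proof}
The algebra spanned by $\Gamma$ is simple, so $k_1$ is a field, and we may assume that $k=k_1$. The algebra is now central simple, so $\Gamma$ acts semisimply on $V\otimes\overline k$. The identity component $\mathcal G$ of its Zariski closure is therefore reductive. Passing to an open subgroup, we assume that $\Gamma\subset\mathcal G(k)$. By hypothesis $\mathcal G$ is not a torus.

Over a finite extension $k'$, the adjoint group of $\mathcal G$ is a product of $a\ge1$ absolutely simple groups. We view it as a group $\mathcal A$ over $F=(k')^a$, and apply Theorem \ref{pink} to the image $\Delta$ of $\Gamma$. The natural map $\widetilde{\mathcal A}(F)\to\mathcal G(k')$ sends the lifted commutators of $\Delta$ to commutators of $\Gamma$, so it sends $\Delta'$ into $\Gamma$. Let $E$ be one of the factors of $D$, and $\mathcal H_E$ the corresponding fibre of $\mathcal H$. Composing with $\varphi$, we obtain a homomorphism
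$$\Phi:\mathcal H_E(E)\to\GL(V\otimes_kk')$$
with finite kernel, which maps an open subgroup $\Omega$ into $\Gamma$. Let $\sigma_1,\dots,\sigma_l$ be the non-zero coordinates of the inclusion $E\subset(k')^a$, and embed $\mathcal H_E$ as a closed subvariety of an affine space. By construction, the entries of $\Phi(h)$ are polynomials over $k'$ in the images under the $\sigma_i$ of the coordinates of $h$.

The group $\Omega$ is an $E$-analytic manifold of positive dimension. Restricting a chart to a line and rescaling, we get an injective map $h:\mm\to\Omega$ with $h(0)=1$, whose coordinates are power series with bounded coefficients. Then $\Phi\circ h$ is a twisted curve in $\Gamma$.
\end{proof}

\subsection{Groups of scalars}

For a finite measure $\mu$ on $k$, set $\widehat\mu(x)=\int\psi(xy)\,d\mu(y)$. We write $m_\Lambda$ for the Haar probability measure of a compact subgroup $\Lambda$ of $k^*$. The following reduction is standard in spirit; compare \cite[Section 4]{CCLTV}.

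\begin{Prop}\label{scalar}
Suppose that $V=k$ and that $\Gamma\subset k^*$ is compact. Then $(G,V)$ has the relative Howe-Moore property if and only if $\widehat{m}_\Gamma\in C_0(k)$.
\end{Prop}

\begin{proof}
If $f$ is a unit vector of $\textnormal{Ind}_V^G\psi$, its coefficient at $v\in V$ is
$$\int_{G/V}\psi(g^{-1}\cdot v)|f(g)|^2\,dg=\widehat\mu(v),$$
for a probability measure $\mu$ on $\Gamma$. Since $\mu\neq\delta_0$, the vector $f$ is not $V$-fixed. So the relative Howe-Moore property gives $\widehat\mu\in C_0(k)$. Then $\widehat m_\Gamma(v)=\int\widehat\mu(\gamma v)\,dm_\Gamma(\gamma)$ also tends to $0$.

Conversely, assume that $\widehat m_\Gamma\in C_0(k)$. Let $\pi$ have no non-zero $V$-fixed vector, and let $P$ be the projection-valued measure of $\pi|_V$ on $\widehat V=k$. Fix a vector $\xi$, and set $\mu=\|P(\cdot)\xi\|^2$ and $\mu'=\int\gamma_*\mu\,dm_\Gamma(\gamma)$. As $\mu(\{0\})=0$, dominated convergence shows that $\widehat{\mu'}(v)=\int\widehat m_\Gamma(vy)\,d\mu(y)$ tends to $0$. For a Borel set $B$, the function $\gamma\mapsto\gamma_*\mu(B)$ is continuous on $\Gamma$, since it lifts to $g\mapsto\|P(B)\pi(g^{-1})\xi\|^2$. Hence $\mu(B)>0$ implies $\mu'(B)>0$. So $\mu$ has a density in $L^1(\mu')$. Approximating it by linear combinations of characters, we get $\widehat\mu\in C_0(k)$.
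\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Take $\psi(\sum y_nt^n)=\exp(2\pi\sqrt{-1}\,y_0/p)$. The group $\Lambda$ will be topologically generated by elements $1+t^{d_i}$, where $d_1<d_2<\cdots$ are primes with $d_i\geq 2^i$.

Any such choice gives a minimal pair. Indeed, an open subgroup of $\Lambda$ contains $1+t^{d_i}$ for all large $i$. A closed subgroup of $k$ which it preserves is stable under multiplication by these $t^{d_i}$, hence by all large powers of $t$, hence by a non-zero ideal of $\F_p[[t]]$. If it is unbounded, it is equal to $k$. The same holds for any larger group of scalars.

Set $d_1=2$, and suppose that $d_1,\dots,d_i$ have been chosen. Set $D=d_1+\dots+d_i$ and fix $b$ with $p^b>D$. Consider
$$g=\prod_{l=1}^i(1+t^{d_l})^{a_l},$$
where $a_1,\dots,a_i$ are independent and uniformly distributed in $\Z_p$. For $h\ge0$, let $\mathcal E_h$ be the event that the base $p$ digits of all the $a_l$ vanish in positions $hb,\dots,(h+1)b-1$. On this event, setting $q=p^{(h+1)b}$, the series $g$ is the product of an element of $\F_p[[t^q]]$ and a polynomial of degree at most $D(p^{hb}-1)<q-1$. So $g$ has no term whose exponent is $-1$ modulo $q$. The events $\mathcal E_h$ are independent, each of probability $p^{-ib}$. We can thus choose $M_i\ge i$ such that the coefficient of $t^{p^{M_i}-1}$ in $g$ vanishes with probability at least $1-1/i$. We then choose the prime $d_{i+1}$ larger than $p^{M_i}$ and $2d_i$.

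Modulo $t^{p^{M_i}}$, the law of $g$ is the image of $m_\Lambda$. Hence
$$|\widehat m_\Lambda(t^{1-p^{M_i}})-1|\le2/i.$$
By Proposition \ref{scalar}, $(\Lambda\ltimes k,k)$ does not have the relative Howe-Moore property.

Now set $H_i=1+t^{p^i}\F_p[[t^{p^i}]]$. The compact group $\Lambda H_i$ contains the twisted curve $s\mapsto1+s^{p^i}$. By Theorem \ref{decay} and Proposition \ref{scalar}, there are positive integers $c_1<c_2<\cdots$ such that $|\widehat m_{\Lambda H_i}(x)|\le1/i$ whenever the valuation $\nu(x)$ is at most $-c_i$. Choose a finite set $F_i\subset H_i$ representing $H_i$ modulo $t^{c_{i+1}}$, and let $\Lambda'$ be the closed group generated by $\Lambda$ and all the $F_i$. If $-c_{i+1}<\nu(x)\le-c_i$, then $\psi(\gamma x)$ depends only on $\gamma$ modulo $t^{c_{i+1}}$. Modulo this element, $\Lambda'$ contains $\Lambda H_i$. Therefore
$$|\widehat m_{\Lambda'}(x)|=\Big|\int\widehat m_{\Lambda H_i}(\gamma x)\,dm_{\Lambda'}(\gamma)\Big|\le1/i,$$
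and $(\Lambda'\ltimes k,k)$ has the relative Howe-Moore property.

Finally, fix $i$. Modulo $t^n$, the group $\Lambda'$ lies in the group generated by $H_i$ and $O(\log n)$ further elements, each of order at most $pn$. So its image has at most $p^{n/p^i+O(\log^2n)}$ elements. As $i$ is arbitrary, $\Lambda'$ has Hausdorff dimension zero.
\end{proof}

\section{Structural consequences in positive characteristic}\label{sec:4}

The goal of this section is Theorem \ref{structure}. Throughout, $\K$ is a local field of characteristic $p>0$, $G$ is a closed subgroup of $\GL_n(\K)$, and the pair $(G,N)$ has the relative Howe-Moore property. By Lemma \ref{nec}, it is minimal, and every open subgroup of finite index in $G$ contains $N$.

\begin{Lem}\label{dichotomy}
The group $N$ centralizes every compact normal subgroup of $G$. Moreover, $N$ is either abelian or topologically perfect.
\end{Lem}

\begin{proof}
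Let $M$ be a normal subgroup of $G$ in which all $N$-conjugacy classes are bounded. Let $G$ act by conjugation on the linear span of $M$ in the space of matrices. The image of $N$ is relatively compact, hence trivial by Lemma \ref{nec}(a). This applies if $M$ is compact. If $\overline{[N,N]}\ne N$, then $\overline{[N,N]}$ is compact by minimality, and it applies to $M=N$.
\end{proof}

\subsection{The abelian case}

\begin{Lem}\label{embed}
If $N$ is abelian, it is $G$-equivariantly isomorphic to a closed subgroup of a finite-dimensional continuous representation of $G$ over $\K$.
\end{Lem}

\begin{proof}
Over a finite extension $\K'$, the group $N$ is triangularizable. Its finitely many weights $N\to\K'^*$ are permuted by $G$, so they have open stabilizers. Composing them with characters of $\K'^*$ and using Lemma \ref{nec}(d), we see that they are trivial. Thus $N$ is unipotent, and its exponent is a power of $p$. In additive notation, $\overline{pN}$ has smaller exponent, so it is compact by minimality. Lemma \ref{nec}(d), applied to multiplication by $p$, gives $pN=0$.

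The Zariski closure of $N$ is therefore commutative, unipotent and killed by $p$. The algebra of regular functions on such a group is generated by additive functions \cite[Theorem 3.4.7]{Spr}. Expanding coefficients in a basis of $\overline\K$ over $\K$, we may take these functions to be defined over $\K$. Let $Y$ be the space of additive functions $N\to\K$ which are polynomials of degree at most $d$ in the matrix entries. It is a finite-dimensional continuous representation of $G$. For large $d$, the matrix entries are polynomials in elements of $Y$. As $N$ is closed in $\SL_n(\K)$, the evaluation map $N\to Y^*$ is then injective and proper.
\end{proof}

We shall use Posner's theorem in the following form \cite[13.6.5]{MR}: if a prime ring $R$, with centre $Z$, satisfies a polynomial identity, then $R\otimes_Z\textnormal{Frac}(Z)$ is a finite-dimensional simple algebra over $\textnormal{Frac}(Z)$.

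\begin{Prop}\label{abelian}
Suppose that $N$ is abelian, and let $U$ be a compact open subgroup of $G$. Then $N$ is a finite-dimensional topological vector space over $\F_p(\!(t)\!)$, in such a way that $U$ acts linearly.
\end{Prop}

\begin{proof}
By Lemma \ref{embed}, we view $N$ as a closed subgroup of a representation $X$, which we may assume to be spanned by $N$. Let $R$ be the closed subring of $\End_\K(X)$ generated by the image of $U$. It preserves $N$, and it is compact because $U$ preserves a lattice. It is infinite: otherwise an open subgroup of $U$ would centralize $N$, contradicting Lemma \ref{nec}(d).

\medskip
{\bf Claim:} If $I$ is a non-zero two-sided ideal of $R$, the subgroup $IN$ is dense in $N$.
\medskip

Indeed, $\overline{IN}$ is $U$-invariant, so if it is not $N$ it is compact. For $v\in N$, define $h_v\in\Hom_\K(\K I,X)$ by $h_v(x)=xv$. The continuous homomorphism $v\mapsto h_v$ has bounded image, because $\K I$ has a basis in $I$. It is $U$-equivariant for the action $(u\cdot h)(x)=h(xu)$. By Lemma \ref{nec}(d) it is trivial. So $IN=0$ and $I=0$, which proves the claim.

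By the claim, the product of two non-zero ideals of $R$ is non-zero; that is, $R$ is prime. Being a ring of matrices, it satisfies a polynomial identity. If its centre $Z$ were finite, it would be a field, and $R$ would be finite by Posner's theorem. So the compact ring $Z$ is infinite, and contains an element $z\ne0$ of operator norm less than $1$. The claim for $I=zR$ shows that $zN$ is dense in $N$. Hence $z$ is surjective on $X$, so it is invertible. Then $zN$ is closed, and $zN=N$.

The continuous ring homomorphism $\F_p(\!(t)\!)\to\End_\K(X)$ sending $t$ to $z$ now makes $N$ a topological vector space. It is locally compact, hence finite-dimensional, and the scalars commute with $U$.
\end{proof}

\subsection{The perfect case}

We need the following part of \cite[Theorem 1.1]{CS}.

\begin{Thm}[Caprace-Stulemeijer]\label{cs}
Let $H$ be a non-trivial closed subgroup of $\GL_n(\K)$, in which no non-trivial closed normal subgroup has an open solvable subgroup. Then some open subgroup of finite index in $H$ has a non-trivial closed normal subgroup which is either compact, or an abstractly simple group of simple type over a local field of characteristic $p$.
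\end{Thm}

\begin{Lem}\label{modcentre}
If $N$ is topologically perfect, it has a compact central subgroup $W$ such that $N/W$ is a simple group of simple type over a local field of characteristic $p$.
\end{Lem}

\begin{proof}
Enlarge $\K$ and pass to an open subgroup of finite index in $G$. We may then assume that the Zariski closure of $G$ is connected and maps, with solvable kernel, onto a product of absolutely simple adjoint $\K$-groups. As $N$ is not solvable, one of the projections $f:G\to\mathcal A(\K)$ is non-trivial on $N$. By Lemma \ref{nec}(a), $W=N\cap\ker f$ is compact, and $(G_1,N_1)=(\overline{f(G)},f(N))$ has the relative Howe-Moore property. Since $G_1$ is Zariski dense in $\mathcal A$, we have:
\begin{itemize}
\item[$(*)$] a non-trivial subgroup of $G_1$ whose normalizer has finite index is Zariski dense, and so has trivial centralizer.
\end{itemize}

Suppose that $G_1$ is discrete. By Lemma \ref{nec}(c), all proper subgroups of $N_1$ are finite. Then $N_1$ is not residually finite, so by Mal'cev's theorem it is not finitely generated. Hence it is locally finite. An infinite locally finite group has an infinite abelian subgroup \cite{HK}, so $N_1$ is abelian, contradicting $(*)$. Thus $G_1$ is not discrete.

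Let $R\neq 1$ be a closed normal subgroup of $G_1$. By noetherianity, its centralizer is that of finitely many of its elements. If $R$ were discrete, this centralizer would be open, contradicting $(*)$. So every compact open subgroup $U$ of $R$ is infinite. Since $G_1$ commensurates $U$, it normalizes the identity component of the Zariski closure of $U$. Hence $U$ is Zariski dense, and is not solvable.

Theorem \ref{cs} now gives an open subgroup $G_2$ of finite index in $G_1$, and a closed normal subgroup $M\neq1$ of $G_2$. By $(*)$, $M$ does not commute with $N_1$. So $M\cap N_1\ne1$, and $M$ is not compact by Lemma \ref{dichotomy}. Thus $M$ is simple and of simple type, and $M\subset N_1$. By minimality $M=N_1\simeq N/W$.

Finally, $W$ is the largest compact normal subgroup of $N$. So it is normal in the original group $G$, and it is central in $N$ by Lemma \ref{dichotomy}.
\end{proof}

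To identify the central extension, we use two results on $S=\mathcal S(k)$, where $k$ is a non-archimedean local field and $\mathcal S$ is simply connected, absolutely almost simple and isotropic. First, $S$ has a universal topological central extension, whose kernel is the group $\mu(k)$ of roots of unity in $k$ \cite{PR,Pra}. Second, an abstract homomorphism with Zariski dense image, from $S$ to a simple adjoint group over an algebraically closed field, is induced by a field embedding followed by an isogeny \cite[Th\'eor\`eme 8.1]{BT}. Recall also that $S$ is perfect.

\begin{Prop}\label{perfect}
If $N$ is topologically perfect, it is of simple type.
\end{Prop}

\begin{proof}
By Lemma \ref{modcentre}, $N/W=S/Z$, where $S=\mathcal S(k)$ with $k$ of characteristic $p$, and $Z$ is the centre of $S$. The fibre product $P=S\times_{S/Z}N$ is a topological central extension of $S$ by $W$. The universal extension $\widehat S$ therefore maps continuously to $N$, over $S/Z$. This map is proper, so its image is closed. The image contains $[N,N]$, because it maps onto $N/W$. So the map is onto. Since $Z$ and $\mu(k)$ are finite of order prime to $p$, so is $W$.

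The Zariski closure $\mathcal N$ of $N$ in $\GL_n(\overline\K)$ is connected by minimality, and it is perfect. Its quotient $\mathcal L$ by the unipotent radical is thus semisimple. The kernel of $N\to\mathcal L$ is a nilpotent normal $p$-subgroup; it lies in $W$, so it is trivial. We regard $N$ as an abstract subgroup of $\mathcal L$. Then $W$ is central in $\mathcal L$, and we get a homomorphism from $S$ to the adjoint group of $\mathcal L$, with Zariski dense image. In each simple factor it is given by a field embedding and an isogeny. As $\mathcal S$ is simply connected, these isogenies lift to the simply connected covers. So our homomorphism lifts to an abstract homomorphism $s:S\to\mathcal L$.

The map $(g,n)\mapsto ns(g)^{-1}$ is a homomorphism from $P$ to the centre of $\mathcal L$, so it vanishes on $[P,P]$. Since $S$ is perfect, it follows that $s(S)\subset N$ and that $[P,P]$ is the graph of $s$. This subgroup of $P$ is $\sigma$-compact and has finite index, so it is open by Baire's theorem. Hence $s:S\to N$ is continuous and open. Its image is closed and contains $[N,N]$, so it is $N$. Its kernel is contained in $Z$.
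\end{proof}

Lemma \ref{dichotomy} and Propositions \ref{abelian} and \ref{perfect} together give:

\begin{Thm}\label{structure}
Let $G$ be a closed subgroup of $\GL_n(\K)$, where $\K$ is a local field of characteristic $p>0$, and let $(G,N)$ be a pair with the relative Howe-Moore property. Then $N$ is either of simple type, or a finite-dimensional vector space over $\F_p(\!(t)\!)$ on which an open subgroup of $G$ acts linearly.\qed
\end{Thm}

\section{The relative Howe-Moore property for locally compact groups}\label{sec:5}

We can now prove the two remaining statements of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Set $W=N\cap\ker\rho$. Suppose that $(G,N)$ has the relative Howe-Moore property. By Lemma \ref{nec}, it is minimal, $W$ is compact, $V\simeq\rho(N)$, and the pairs $(G/W,V)$ and $(\overline{\rho(G)},\rho(N))$ have the relative Howe-Moore property.

If $\K$ has characteristic zero, we restrict scalars to $\R$ or $\Q_p$ and apply \cite[Theorem 1.4]{CCLTV} to the last pair. So $V$ is of simple type, or is isomorphic to $\R^d$ or $\Q_p^d$. In the latter cases $\Gamma$ is not discrete, by Lemma \ref{nec}(d). Thus (1) or (2) holds.

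If $\K$ has characteristic $p>0$, we apply Theorem \ref{structure} instead. Either (1) holds, or $V$ is a vector space over $k_0=\F_p(\!(t)\!)$ on which an open subgroup of $\Gamma$ acts linearly. This subgroup injects continuously into $\GL(V)$, so it is totally disconnected. If (3) does not hold, $\Gamma$ therefore has a compact open abelian subgroup $\Lambda$ acting linearly. By minimality it acts irreducibly. So its $k_0$-span is a field $k$, over which $V$ has dimension one. Proposition \ref{scalar}, applied to the preimage of $\Lambda$ in $G/W$, shows that (4) holds.

Conversely, suppose that $(G,N)$ is minimal and that one of (1)--(4) holds. Then $W$ is compact, since $W\neq N$, and $(G/W,V)$ is minimal. By Proposition \ref{compactext}, it is enough to show that $(G/W,V)$ has the relative Howe-Moore property.
\begin{itemize}
\item In Case (1), $V$ itself has the Howe-Moore property \cite{HM}.
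\item In Case (2), continuous automorphisms of $V$ are linear, and Theorem \ref{decay}(i) applies.
\item In Case (3), we pass to an open subgroup so that $\Gamma$ is compact and acts linearly. It is irreducible by minimality. Proposition \ref{curves} provides a twisted curve, and Theorem \ref{decay}(ii) applies.
\item In Case (4), we apply Proposition \ref{scalar} to the preimage of $\Lambda$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{connected}]
The conditions are sufficient by Proposition \ref{compactext}, combined with \cite{HM} or Theorem \ref{decay}(i).

Conversely, suppose that $(G,N)$ has the relative Howe-Moore property; it is then minimal. If $N_0$ is non-compact, minimality gives $N=N_0$. If $G$ is connected, then $N/N_0$ is central in $G/N_0$, and Lemma \ref{nec}(d) gives $N=N_0$ again.

By the Gleason-Yamabe theorem, $G$ has an open subgroup $U$ with a compact normal subgroup $C$ such that $U/C$ is a Lie group. The image of $N$ in $(U/C)_0$ is non-trivial. It is not central in this open subgroup, by Lemma \ref{nec}(d). So the adjoint representation of $U/C$ is non-trivial on $N$, and Theorem \ref{main} applies to $(U,N)$. Since $V$ is connected, either it is a non-compact simple Lie group with finite centre, or $V\simeq\R^d$ and $\Gamma$ is a non-discrete Lie group. In the second case the image of $G_0$ is dense in $\Gamma_0\ne1$, so $G_0$ acts non-trivially. The quotient of $N$ by its largest compact normal subgroup is $V$ modulo its centre in the first case, and $V$ in the second.
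\end{proof}

\end{document}
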